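\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs,array}
\usepackage[colorlinks]{hyperref}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\W}{\mathrm{W}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

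\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{$G$-del Pezzo threefolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov classified, in characteristic $0$, the del Pezzo threefolds with terminal Gorenstein singularities whose $G$-invariant class group has rank $1$. We prove that the classification holds over every field, including characteristics $2$, $3$ and $5$, and we make it exact. Each of the $40$ types occurs in every characteristic. In degree at most $4$ the possible numbers of nodes fill an interval whose ends are expressed through two Coxeter numbers.
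\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{case}
Let $\Bbbk$ be an algebraically closed field. A \emph{del Pezzo threefold} over $\Bbbk$ is a normal projective threefold $X$ with terminal Gorenstein singularities such that $-K_X=2A$ for an ample Cartier divisor $A$. Its \emph{degree} is $d=A^3$. We do not assume any vanishing of cohomology.

Now let $X$ be defined over an arbitrary field with algebraic closure $\Bbbk$. Let $G$ be either the absolute Galois group of this field or, if the field is $\Bbbk$ itself, a finite group acting on $X$. We call $X$ a \emph{$G$-del Pezzo threefold} if $X_\Bbbk$ is a del Pezzo threefold and $\rk\Cl(X_\Bbbk)^G=1$.

In characteristic $0$, Prokhorov \cite[Theorem 1.7]{P1} divided these threefolds into $40$ types. Kuznetsov and Prokhorov \cite{KP} then described the class groups of all terminal del Pezzo varieties of any dimension, again in characteristic $0$. Both papers rely on the Minimal Model Program and on Kawamata--Viehweg vanishing. In positive characteristic the smooth del Pezzo threefolds are known \cite{Fu1,SB,Me,Ta}. Here we treat the singular ones, with no restriction on the characteristic. We also decide which numbers of nodes occur in each type.
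\end{case}

\begin{case}\label{delta}
Call a del Pezzo threefold $X$ \emph{tame} if there are a smooth surface $S\in|A|$ and a smooth curve $C\in|{-}K_S|$, and \emph{wild} otherwise. In the tame case $S$ is a del Pezzo surface of degree $d$. Let $\Lambda\subset\Pic(S)$ be the image of $\Cl(X)$. As in \cite{P1}, put
\[
\Delta=\{\alpha\in\Pic(S)\mid \alpha^2=-2,\ \alpha\cdot K_S=0\},\qquad
\Delta'=\Delta\cap\Lambda^\perp,\qquad \Delta''=\Delta\cap\Lambda .
\]
For $d=1,\dots,7$ the root system $\Delta$ is $E_8$, $E_7$, $E_6$, $D_5$, $A_4$, $A_1\times A_2$, $A_1$. For $\PP^1\times\PP^1$ it is $A_1$. The smooth members of $|A|$ form a connected family, so the isomorphism class of $(\Pic(S),K_S,\Delta')$ does not depend on $S$. We call it the \emph{type} of $X$. To a wild threefold of degree $1$ or $2$ we assign $\Delta'=\Delta=E_8$ or $E_7$, respectively, and $\Delta''=\emptyset$.

A root subsystem is \emph{parabolic} if it is cut out by a linear subspace. We write $\cc(\cdot)$ for the Coxeter number. It equals $m+1$ for $A_m$, $2m-2$ for $D_m$, and $12$, $18$, $30$ for $E_6$, $E_7$, $E_8$.
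\end{case}

\begin{case}
Let $\rr=\rk\Cl(X)$, and let $\pp$ be the number of \emph{planes} on $X$, that is, of surfaces $\Pi$ with $(\Pi,A)\simeq(\PP^2,\OOO(1))$. We call $X$ \emph{nodal} if its singular points, if any, are ordinary double points. In that case $\s$ is their number and $\hh=\frac12b_3(\tilde X)$, where $\tilde X$ is the blowup of the nodes. Betti numbers are $\ell$-adic.

In the following list of models the subscript is the degree $-K^3/8$.
\begin{itemize}
\item $V_d$, for $d\le5$, is a del Pezzo threefold with $\Cl=\ZZ A$. We shall see that $V_5$ is smooth. The threefold $V_6$ is the smooth divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$.
\item $Q_d$ is a factorial quadric bundle over $\PP^1$ of Picard rank $2$.
\item $B_d$ and $B'_d$ are $\PP^1$-bundles over $\PP^2$ and over $\PP^1\times\PP^1$, respectively.
\end{itemize}
\end{case}

\begin{theorem}\label{main}
Let $\Bbbk$ be an algebraically closed field of any characteristic and let $X$ be a del Pezzo threefold over $\Bbbk$.
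\begin{enumerate}
\item If $X$ is wild, then $(d,\operatorname{char}\Bbbk)$ is $(1,2)$, $(1,3)$ or $(2,2)$, and $\Cl(X)=\ZZ A$. If $X$ is tame, then $\Delta'$ is a non-empty irreducible parabolic subsystem of $\Delta$, and restriction identifies $\Cl(X)$ with $\Delta'^\perp\subset\Pic(S)$. In both cases $\rr=10-d-\rk\Delta'$.
\item For $d\le4$ the type of $X$ is one of the $41$ cells of Table~\textup{\ref{table}}. There is a diagram
\begin{equation}\label{diagram}
X\xleftarrow{\ \xi\ }\hat X\xrightarrow{\ \sigma\ }\bar X,
\end{equation}
where $\hat X$ is factorial, $\xi$ is a small projective birational morphism, $\sigma$ is the blowup of distinct smooth points, and $\bar X$ is as in the table.
\item If $d\le4$ and $X$ is nodal, then $\s=\cc(\Delta)-\rk\Delta'-1-\hh$ and
\begin{equation}\label{range}
\cc(\Delta)-\cc(\Delta')\ \le\ \s\ \le\ \cc(\Delta)-\rk\Delta'-1 .
\end{equation}
\item If $X$ is the base change to $\Bbbk$ of a $G$-del Pezzo threefold, then either $X$ belongs to one of the $36$ cells without brackets, or $X$ is one of the smooth threefolds $V_5$, $V_6$, $(\PP^1)^3$, $\PP^3$.
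\item Conversely, for every cell and every integer $\s$ satisfying \eqref{range} there is a tame nodal del Pezzo threefold over $\Bbbk$ of that type with $\s$ nodes. If the cell has no brackets, it can be chosen to be $G$-del Pezzo for a finite group $G$ of automorphisms. The four smooth types in \textup{(iv)} also occur as $G$-del Pezzo threefolds.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l|l|l}
\hline
$\Delta'$&$\bar X$&$d=1$&$d=2$&$d=3$&$d=4$\\
\hline
$E_8$&$V_1$&$\emptyset$; 0; 0--21&&&\\
$E_7$&$V_2$&$A_1$; 2; 12--22&$\emptyset$; 0; 0--10&&\\
$E_6$&$V_3$&$A_2$; 6; 18--23&$\emptyset$; 2; 6--11&$\emptyset$; 0; 0--5&\\
\hline
$D_7$&$Q_1$&$\emptyset$; 0; 18--22&&&\\
$D_6$&$Q_2$&$2A_1$; 4; 20--23&$A_1$; 0; 8--11&&\\
$D_5$&$V_4$&$A_3$; 12; 22--24&$A_1$; 4; 10--12&[$\emptyset$; 1; 4--6]&$\emptyset$; 0; 0--2\\
$D_4$&$Q_4$&$D_4$; 24; 24--25&$3A_1$; 8; 12--13&$\emptyset$; 3; 6--7&$\emptyset$; 0; 2--3\\
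\hline
$A_7$&$B_1$&$\emptyset$; 0; 22&&&\\
$A_6$&$B_2$&$A_1$; 2; 23&$\emptyset$; 0; 11&&\\
$A_5$&$B_3$&$A_1\times A_2$; 8; 24&$A_1$; 2; 12&$A_1$; 0; 6&\\
$A_5'$&$B_2'$&&$A_2$; 0; 12&&\\
$A_4$&$V_5$&$A_4$; 20; 25&$A_2$; 6; 13&[$A_1$; 2; 7]&[$\emptyset$; 1; 3]\\
$A_3$&$B_5$&$D_5$; 40; 26&$A_1\times A_3$; 12; 14&[$2A_1$; 5; 8]&[$\emptyset$; 2; 4]\\
$A_3'$&$B_4'$&&&&$2A_1$; 0; 4\\
$A_2$&$V_6$&$E_6$; 72; 27&$A_5$; 20; 15&$2A_2$; 9; 9&$2A_1$; 4; 5\\
$A_1$&$\PP^3$&$E_7$; 126; 28&$D_6$; 32; 16&$A_5$; 15; 10&$A_1\times A_3$; 8; 6\\
\hline
\end{tabular}
\medskip
\caption{Each cell lists $\Delta''$; $\pp$; the range of $\s$. A prime marks the second conjugacy class of subsystems with the same diagram.}\label{table}
\end{table}

\begin{remark}
In characteristic $0$, parts (i), (ii), (iv) and the formula for $\s$ are contained in \cite{P1,KP}, and \eqref{range} can be deduced from those papers. The table of \cite{P1} does not say which values of $\s$ are attained. For $d=3$ and $d=2$ over $\mathbb C$, this can be read off from the classification of nodal cubic threefolds \cite{FW} and of nodal quartic surfaces (see \cite{Cat}). For $d=1$ in characteristic $0$, Prokhorov \cite{P2} recently realized the extreme values $\s=21$ in the factorial case and $\s=12$ in the non-factorial case. The case $\s=28$ is studied in \cite{ACPS}.
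\end{remark}

\begin{case}
The proof does not use the Minimal Model Program. We first determine the lattice $\Cl(X)$ and only then construct the contractions. The main step is inequality \eqref{trace}, which bounds how fast the periods of the members of a pencil in $|A|$ can vary. It forces $\Delta'$ to be irreducible. It is suggested by the description, due to Looijenga \cite{Lo} and Friedman--Morgan--Witten \cite{FMW}, of del Pezzo surfaces through a fixed elliptic curve by points of a weighted projective space. Weyl group covers attached to pencils of del Pezzo surfaces go back to Kanev \cite{Kan}.

For existence we smooth subsets of the nodes of the most singular threefolds. This is Severi's classical method; see \cite{Cat} for the complex Segre cubic and Kummer quartic.
\end{case}

\section{Preliminaries}

\begin{case}\label{conventions}
We work over $\Bbbk$. Terminal threefolds have isolated singularities \cite[Ch.~2]{Ko13}, and a normal small modification of a terminal threefold is terminal. The cone over an anticanonically polarized del Pezzo surface is not terminal, because the blowup of its vertex is crepant. A node is formally given by $u_1u_2+u_3u_4=0$.

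We use freely the theory of smooth del Pezzo surfaces $S$, which holds in all characteristics \cite{Ma}, \cite[III.3]{Ko96}. In particular, $H^1(S,jK_S)=0$ for all $j$, and the isometries of $\Pic(S)$ fixing $K_S$ form the Weyl group $\W(\Delta)$. A \emph{standard basis} $\h,\e_1,\dots,\e_{9-d}$ is one that comes from a birational morphism $S\to\PP^2$. Restrictions and pull-backs of $A$ are again denoted by $A$.
\end{case}

\begin{theorem}[{\cite{Fu1}, \cite[(4.2)]{Fu2}}]\label{fujita}
For an ample line bundle $L$ on an integral projective variety of dimension $n$ one has $\dim\Bs|L|<n+L^n-h^0(L)$, where $\dim\emptyset=-1$.
\end{theorem}

\begin{theorem}[{\cite{JLR}}]\label{bb}
Let $L$ be a nef divisor on a projective variety $Y$, in any characteristic. Let $\gamma$ be a projective curve in the smooth locus of $Y$ with $K_Y\cdot\gamma<0$. Then $Y$ contains a rational curve $R$ with $L\cdot R\le(\dim Y+1)\,(L\cdot\gamma)/(-K_Y\cdot\gamma)$.
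\end{theorem}

Outside characteristic $2$, the classical constant $2\dim Y$ of Miyaoka and Mori \cite[II.5.8]{Ko96} would be enough for us.

\begin{lemma}\label{lift}
Let $S$ be an effective ample Cartier divisor on a normal projective threefold $X$. Let $D$ be a Weil divisor which is Cartier along $S$, and assume that $H^1(S,D+jS)=0$ for all $j$. Then $H^i(X,D+jS)=0$ for $i=1,2$ and all $j$. In particular, $H^0(X,D)\to H^0(S,D)$ is onto. If the assumption holds for $D=0$, then $X$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
The map $H^i(X,D+(j-1)S)\to H^i(X,D+jS)$ is onto for $i=1$ and injective for $i=2$. The group $H^1$ vanishes for $j\ll0$, since $\OOO_X(D)$ has depth at least $2$ at closed points. The group $H^2$ vanishes for $j\gg0$.
\end{proof}

\begin{lemma}\label{quadric}
An integral projective Gorenstein surface $Q$ with $-K_Q=2A$, where $A$ is ample and Cartier, is a normal quadric with $A=\OOO(1)$.
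\end{lemma}

\begin{proof}
The number $A^2$ is even because $\chi(A)-\chi(\OOO_Q)=\frac32A^2$. There are no curves of odd anticanonical degree on $Q$ or on its normalization. If $Q$ is not normal, then by \cite[Theorem 1.1]{Re} its normalization, polarized by $-K_Q$, is a plane, a scroll or the Veronese surface. The first two contain lines, and the last gives $A^2=1$. So $Q$ is normal. By \cite{HW} it is either an elliptic cone, which contains lines, or a Du Val del Pezzo surface. In the latter case the minimal resolution has even canonical class, so it is $\FF_0$ or $\FF_2$.
\end{proof}

\section{Generalities on del Pezzo threefolds}

In this section $X$ is a del Pezzo threefold. We first replace Kodaira vanishing. Step~1 below follows the method of Ekedahl and Koll\'ar (see \cite[II.6]{Ko96}, \cite{SB}, \cite{Kaw}). Step~2 adapts arguments on the relative anticanonical class from \cite{KMM} and \cite{Ej}.

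\begin{proposition}\label{sections}
One has $h^0(X,A)\ge d+2$.
\end{proposition}

\begin{proof}
By Serre duality $\chi(mA)$ is an odd function of $m+1$. Hence $\chi(A)=d+2\chi(\OOO_X)$. It is enough to prove that $H^2(X,A)=0$ and $\chi(\OOO_X)\ge1$. In characteristic $0$ both follow from Kawamata--Viehweg vanishing, so let $\operatorname{char}\Bbbk=p>0$.

\emph{Step 1.} Suppose that $H^1(X,-3A)=H^2(X,A)^\vee$ is not zero. Since $H^1(X,-mA)=0$ for $m\gg0$, for some $m=3p^e$ there is a non-zero class in $H^1(X,-mA)$ killed by Frobenius. It defines a cover $Y\to X$, locally of the form $z^p=f$, where $Y$ is integral and Gorenstein and $-K_Y=(2+(p-1)m)A$; see \cite[II.6.1]{Ko96}. The conductor is effective, so a general complete intersection curve $\gamma$ on the normalization of $Y$ satisfies $-K\cdot\gamma\ge5A\cdot\gamma$. Theorem~\ref{bb} gives a curve $R$ with $A\cdot R\le4/5$, which is absurd.

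\emph{Step 2.} We have $h^3(\OOO_X)=0$, and the Picard scheme has dimension at least $h^1(\OOO_X)-h^2(\OOO_X)$. So it suffices to show that this dimension is $0$. Otherwise, since $X$ is normal, there is a non-constant morphism $a$ from $X$ to an abelian variety.

Assume that $\dim a(X)\ge2$. Choose a smooth projective curve $T$, of genus $g$, and a morphism $u\colon T\to X$ such that $a\circ u$ is non-constant and its image misses the finite set $a(\Sing X)$. Let $F^e\colon T_e\to T$ be the iterated $\Bbbk$-linear Frobenius. Among the morphisms $u'\colon T_e\to X$ with $a\circ u'=a\circ u\circ F^e$, take one of least $A$-degree. Its image lies in the smooth locus, and its degree tends to infinity with $e$. For $e\gg0$ we thus have $-K_X\cdot u'>3g$, so $u'$ deforms non-trivially with one point fixed. By rigidity of maps to abelian varieties, $a\circ u'$ does not change under this deformation. Bend-and-break gives a morphism of smaller degree with the same composition, a contradiction.

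Assume that $a(X)$ is a curve, and let $f\colon X\to T$ be the Stein factorization. Then $T$ has positive genus, so $\omega_{X/T}^{-1}$ is ample. The geometric generic fibre $Q$ is integral because $T$ is a curve. By Lemma~\ref{quadric} it is toric, hence Frobenius split. Twist the trace map of the $e$-th relative Frobenius by the inverse of the relative dualizing sheaf, and push it forward to $T$. This gives a map
\[
f_*\,\omega_{X/T}^{\,1-p^e}\longrightarrow\OOO_T .
\]
At the geometric generic point it is the evaluation map $\operatorname{Hom}(F^e_*\OOO_Q,\OOO_Q)\to H^0(\OOO_Q)$, so it is not zero. But for a point $b\in T$ and $e\gg0$ the sheaf $f_*\omega_{X/T}^{1-p^e}\otimes\OOO_T(-b)$ is globally generated, by ampleness. Then $\OOO_T(-b)$ has a non-zero section, a contradiction.
\end{proof}

The next statement now follows along the lines of Fujita's theory \cite{Fu2}.

\begin{theorem}\label{models}
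One has $h^0(X,A)=d+2$, and the following holds.
\begin{enumerate}
\item If $d=1$, then $|A|$ has a single base point $O$, at which $X$ is smooth. The blowup of $O$ is a Weierstrass fibration over $\PP^2$, and $X$ is a sextic in the smooth locus of $\PP(1^3,2,3)$.
\item If $d=2$, then $X$ is a double cover $y^2+f_2y+f_4=0$ of $\PP^3$, where $\deg f_i=i$.
\item If $d\ge3$, then $A$ is very ample. For $d=3$ the image is a cubic, and for $d=4$ it is an intersection of two quadrics.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{sections} and Theorem~\ref{fujita}, the set $\Bs|A|$ is finite.

Suppose that it contains a point $O$. Let $S$ be the generic member of $|A|$ and let $C\subset S$ be the intersection of two generic members, over a purely transcendental extension of $\Bbbk$. These schemes are Cohen--Macaulay and are integral outside $\Bs|A|$, hence integral. They contain the rational point $O$, so $h^0(\OOO_S)=1$. Therefore the image of $H^0(X,A)$ spans a subspace of $H^0(C,\mathfrak m_O\otimes A)$ of dimension at least $d$. Since $\omega_C\simeq\OOO_C$, duality gives $h^0(C,A)=d$, and $h^0(C,\mathfrak m_O\otimes A)=d-1$ if $d\ge2$. So $d=1$ and $h^0(X,A)=3$.

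The base scheme then has length $A^3=1$, so the three sections are local parameters at $O$. The blowup of $O$ is flat over $\PP^2$. Its fibres are Gorenstein curves of degree $1$ with trivial dualizing sheaf, so they are integral of genus $1$. The exceptional divisor is a section with normal bundle $\OOO(-1)$. The Weierstrass equation of this fibration is the required sextic.

Suppose now that $|A|$ defines a finite morphism $\varphi\colon X\to\PP^N$, where $N\ge d+1$. Then $d\ge(N-2)\deg\varphi\ge(d-1)\deg\varphi$. If $\deg\varphi>1$, then $d=2$ and $\varphi$ is a flat double cover of $\PP^3$. Adjunction gives $\varphi_*\OOO_X=\OOO\oplus\OOO(-2)$, which is (ii).

If $\deg\varphi=1$, then general sections $S$ and $C$ as above are integral over $\Bbbk$. The same count shows that $h^0(X,A)=d+2$ and that $H^0(X,A)\to H^0(C,A)$ is onto. As $C$ is mapped birationally, $d\ge3$. The ring $\bigoplus H^0(C,mA)$ is then generated in degree $1$, so $H^0(S,mA)\to H^0(C,mA)$ is onto for all $m$. Thus $H^1(S,(m-1)A)$ embeds in $H^1(S,mA)$, and all these groups vanish. By Lemma~\ref{lift}, the section ring of $C$ is the quotient of that of $X$ by a regular sequence of two linear forms. So (iii) follows from the corresponding facts for $C$.
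\end{proof}

\begin{proposition}\label{wild}
If $X$ is wild, then $(d,\operatorname{char}\Bbbk)$ is $(1,2)$, $(1,3)$ or $(2,2)$, and $\Cl(X)=\ZZ A$.
\end{proposition}

\begin{proof}
For $d\ge3$ the threefold is tame by Bertini's theorem.

Let $d=2$ and let $\varphi$ be separable. At smooth points of $X$ the rank of $d\varphi$ is at least $2$, with equality only along a surface. The preimage of a plane or a line is singular at such a point only if its tangent space lies in the image of $d\varphi$. This excludes at most a $2$-dimensional family of planes and a $3$-dimensional family of lines. So $X$ is tame.

Let $d=1$ and let the generic fibre of the Weierstrass fibration be smooth. Then its critical points form a set of dimension at most $1$, and its differential is non-zero at every smooth point of the total space. So the preimage of a general line is smooth, and $X$ is tame.

In the remaining cases $\Cl(X)/\ZZ A$ is a torsion group. Indeed, if $d=2$, the cover is purely inseparable and $2D=\varphi^*\varphi_*D$ for every divisor $D$. If $d=1$, then all fibres are integral, so $\Cl(X)/\ZZ A$ is the group $\Pic^0$ of the generic fibre. This fibre is regular but not smooth. Hence it is geometrically cuspidal, the characteristic is $2$ or $3$, and $\Pic^0$ is killed by the characteristic.

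The class group of an isolated three-dimensional hypersurface singularity is torsion free \cite{Dao}. Thus $X$ is factorial. Finally $\Pic(X)=\ZZ A$, because the vertex of the affine cone, a hypersurface of dimension $4$, is parafactorial \cite[XI.3.13]{SGA2}.
\end{proof}

\section{Root systems}\label{sec-roots}

\begin{case}\label{pencil}
In this section $X$ is any normal projective threefold with $-K_X=2A$, $A$ ample and Cartier, on which we are given a smooth $S\in|A|$ and a smooth $C\in|{-}K_S|$. Terminality is not used. By Lemma~\ref{lift}, $X$ is Gorenstein and $C$ is the base curve of a pencil in $|A|$ containing $S$.

Let $Y\to\PP^1$ be the blowup of $C$, with fibre class $F$ and exceptional divisor $E=C\times\PP^1$. Put $L=A|_C$. Then
\[
E\sim A-F,\qquad \OOO_E(E)=L\boxtimes\OOO(-1),\qquad \omega_{Y/\PP^1}(E)\simeq\OOO_Y .
\]
Each fibre is Cohen--Macaulay and contains $C$ as a smooth connected ample Cartier divisor. So each fibre is integral.

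Let $Y_K$ be the generic fibre, where $K=\Bbbk(\PP^1)$. We identify its geometric Picard group with $\Pic(S)$ by specialization. Let $\Gamma\subset\W(\Delta)$ be the image of the Galois group of $K$.
\end{case}

\begin{lemma}\label{invariants}
The restriction $\Cl(X)\to\Pic(S)$ is injective, $\Gamma\subset\W(\Delta')$, and $\Lambda=\Pic(S)^\Gamma=\Delta'^\perp$.
\end{lemma}

\begin{proof}
Since the fibres are integral, $\Cl(X)\simeq\Cl(Y)/\ZZ F=\Pic(Y_K)$. The last group is $\Pic(S)^\Gamma$, because $Y_K$ has rational points on $C$. The pointwise stabilizer of a subspace in a Weyl group is generated by reflections \cite[V, \S3.3]{Bou}. Hence $\Gamma\subset\W(\Delta')$, and so $\Delta'^\perp\subset\Pic(S)^\Gamma=\Lambda\subset\Delta'^\perp$.
\end{proof}

\begin{case}\label{model}
Assume that $d\le7$. Let $T\to\PP^1$ be the Galois cover with group $\Gamma$, and put $K'=\Bbbk(T)$. For $x\in\Pic(S)=\Pic(Y_{K'})$, the restriction of $x$ to $C_{K'}$ is a morphism $\phi_x$ from $T$ to a component of the Picard scheme of $C$. Put
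\[
q(x)=\deg\phi_x .
\]
By the theorem of the cube, $q$ is a positive semidefinite quadratic form. It vanishes on $\Lambda$.

Fix a standard basis. We build a smooth model of $Y_{K'}$ over $T$. Let $p_i\subset C\times T$ be the section given by the point $\e_i\cap C$. Fix $c_0\in C$, and let $p_0$ be the section for which $\HHH=\OOO(p_0+2(c_0\times T))$ restricts to $\h$ on $C_{K'}$. Let $\mathscr V$ be the direct image of $\HHH$ on $T$. Then $C\times T\subset\PP(\mathscr V)$ is a family of plane cubics. Blow up $p_1$, then $p_2$ on the proper transform of $C\times T$, and so on. We get a smooth projective family $U\to T$ with generic fibre $Y_{K'}$. It contains a divisor $D=C\times T$, and $\omega_{U/T}(D)\simeq\OOO_U$. Moreover,
\[
\OOO_D(D)=\HHH^{3}\otimes(\det\mathscr V)^{-1}\otimes\OOO\bigl(-\textstyle\sum_{i\ge1} p_i\bigr)=L\boxtimes N
\]
for a line bundle $N$ on $T$. Since $p_0^2=0$, restriction of $\HHH$ to $p_0$ shows that $\deg\mathscr V=2q(\h)$. Restricting the last formula to a curve $c\times T$, we get
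\begin{equation}\label{degN}
\deg N=q(\h)-\textstyle\sum q(\e_i).
\end{equation}
\end{case}

\begin{proposition}\label{compare}
Let $Y_T\supset E_T$ be the base change of $Y\supset E$ to $T$. There is a sequence of blowups $U'\to U$, centred at curves $C\times b$ on the proper transforms of $D$, such that the birational map $U'\dashrightarrow Y_T$ is an isomorphism between neighbourhoods of $D$ and $E_T$. Consequently
\begin{equation}\label{trace}
\textstyle\sum q(\e_i)-q(\h)\le|\Gamma| .
\end{equation}
\end{proposition}

\begin{proof}
The threefold $Y_T$ is Gorenstein, with smooth generic fibre and integral fibres, so it is normal. Fix $b\in T$ with local parameter $t$, and let $v$ be the valuation of the fibre of $Y_T$ over $b$. Then $v(t)=1$.

The generators of $\omega_{Y_T/T}(E_T)$ and $\omega_{U/T}(D)$ have constant residues along $C\times T$. So after scaling they are the same form $\Omega$ on $Y_{K'}$. The form $\Omega\wedge dt/t$ has a simple pole along $v$, and it generates $\omega_U(D+U_b)$ near the fibre $U_b$. Thus $v$ has discrepancy $-1$ for the simple normal crossing pair $(U,D+U_b)$. Its centre is therefore $U_b$ or $D\cap U_b$ \cite[2.11]{Ko13}.

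In the second case blow up the centre. The new pair is crepant and simple normal crossing, and its fibre over $b$ is reduced. Since $v(t)=1$, the new centre lies on only one component of this fibre. So it is the exceptional divisor or its intersection with $D$. At each step the value of $v$ on a local equation of $D$ drops by $1$. After some number $a_b\ge0$ of blowups, $v$ is the valuation of the unique component of the fibre that meets $D$. For almost all $b$ we have $a_b=0$. This defines $U'$, and the normal bundle of $D$ in $U'$ is $L\boxtimes N(-\sum a_bb)$.

Write $\OOO_{E_T}(E_T)=L\boxtimes N'$, so that $\deg N'=-|\Gamma|$. The bundles $N$ and $N'$ are identified over the generic point. We claim that $N'=t^{a_b}N$ near $b$. Regard sections of $\OOO(D)$ and $\OOO(E_T)$, over a neighbourhood of $b$, as rational functions $f$.
\begin{itemize}
\item If $f$ is a section of $\OOO_{Y_T}(E_T)$, then $v(f)\ge0$, so $f$ is a section of $\OOO_{U'}(D)$ near $D$. The restrictions of such $f$ fill $H^0(L)\otimes N'$, because $H^0(X,A)\to H^0(L)$ is onto. Hence $N'\subset t^{a_b}N$.
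\item If $f$ is a section of $\OOO_U(D)$, then $v(t^{a_b}f)\ge0$, so $t^{a_b}f$ is a section of $\OOO_{Y_T}(E_T)$. The restrictions of such $f$ fill $H^0(L)\otimes N$, because $H^1(U_b,\OOO)=0$. Hence $t^{a_b}N\subset N'$.
\end{itemize}
So $N'=N(-\sum a_bb)$. Together with \eqref{degN} this gives \eqref{trace}.

For $m\gg0$ the bundle $\OOO(mE_T)$ is very ample over $T$. Its sections are sections of $\OOO_{U'}(mD)$ near $D$, and by the claim they have no common zero on $D$. So the birational map is regular near $D$, pulls $E_T$ back to $D$, and is the identity on $D$. It is therefore \'etale along $D$. Being birational, it is an open embedding there.
\end{proof}

\begin{theorem}\label{irreducible}
The root system $\Delta'$ is irreducible or empty.
\end{theorem}

\begin{proof}
We may assume that $d\le6$, since otherwise $\rk\Delta\le1$.

\emph{Step 1: we may assume that $q$ is positive definite on $\Lambda^\perp$.} An effective divisor $R$ on $S$ with $0<A\cdot R<d$ has $h^0(R)\le A\cdot R$, as one sees by restricting to $C$. So the non-integral members of $|{-}K_S|=\PP^d$ form a set of dimension at most $d-2$. Thus a general pencil in $|{-}K_S|$ has only integral members, and its generic member is smooth. A class on $S$ which is trivial on the geometric generic member is trivial on all members. On the total space of the pencil it then comes from $\PP^1$. It is trivial on the section given by a base point, so it is zero.

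The group $\Gamma$, and hence $\Lambda$, does not change when $\Bbbk$ is enlarged. So we may replace $C$ by the above geometric generic member. Then $\Pic(S)\to\Pic(C)$ is injective, and by specialization so is $\Pic(Y_{K'})\to\Pic(C_{K'})$. If $q(x)=0$, then $\phi_x$ is constant. Hence $\gamma x-x$ is trivial on $C_{K'}$ for all $\gamma\in\Gamma$, and so $x\in\Lambda$.

\emph{Step 2.} The left side of \eqref{trace} is the trace of $q$ with respect to the negative of the intersection form. By Lemma~\ref{invariants}, the Euclidean space $\Lambda^\perp\otimes\RR$ is the orthogonal sum of the spans of the components of $\Delta'$. Since $q$ vanishes on $\Lambda$, its trace is the sum of its traces on these spans. By Step~1 each of them is positive.

Suppose that $\Delta'$ is reducible. Its diagram is a subdiagram of that of $\Delta$, which has at most one branch vertex. So some component has type $A_m$. The simple roots of $\Delta'$ are part of a basis of the unimodular lattice $\Pic(S)$. Choose $x_0\in\Pic(S)$ whose product with one end root of $A_m$ is $1$ and which is orthogonal to all the other simple roots of $\Delta'$.

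The $\W(\Delta')$-orbit of $x_0$ consists of $m+1$ classes $x_0,\dots,x_m$. Their projections to $\Lambda^\perp\otimes\RR$ lie in the span of $A_m$. If this span is viewed as the sum-zero hyperplane in $\RR^{m+1}$, they are the projections of the coordinate vectors. So the trace of $q$ on the span of $A_m$ equals $\sum q(x_i)$.

This number is the degree of the divisor $\sum\phi_{x_i}^*(c)$ on $T$, for a point $c$ of the common target. The divisor is $\Gamma$-invariant, since $\Gamma$ permutes the $x_i$. For general $c$ it avoids the points with non-trivial stabilizer. Hence $\sum q(x_i)$ is a positive multiple of $|\Gamma|$. The other components also contribute positively to the trace. This contradicts \eqref{trace}.
\end{proof}

We shall need to lift sections of two classes to which Lemma~\ref{lift} does not apply in low degree.

\begin{corollary}\label{lift2}
Let $d\le7$ and let $x$ be $\h$ or $\h-\e_1$ for a standard basis. If $x\in\Lambda$, then $H^0(X,x)\to H^0(S,x)$ is onto.
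\end{corollary}

\begin{proof}
Note that $H^0(S,x)\to H^0(C,x)$ is bijective, and likewise for $Y_K$. Extending the constant sections from $C_K$ to $Y_K$ defines a rational map $g\colon Y\dashrightarrow\PP(H^0(C,x))$. It is given by a mobile linear system of class $x+aF$ for some integer $a$.

Since $\phi_x$ is constant, the bundle $\HHH$, respectively $\HHH(-p_1)$, differs from the pull-back of $x|_C$ by a line bundle from $T$. So the pull-back of $g$ to $U$ is a morphism. Namely, it is the map to $\PP(\mathscr V)=\PP^2\times T$, respectively the projection from $p_1$, followed by the first projection. By Proposition~\ref{compare} it is regular near $E_T$, where $Y_T$ is smooth. As $Y_T\to Y$ is finite, our linear system has no base points on $E$. On $E$ the map $g$ factors through $C$, so $a=0$. Thus $H^0(X,x)\to H^0(C,x)$ is onto.
\end{proof}

\section{Planes and primitive models}

In this section $X$ is a tame del Pezzo threefold, and we identify $\Cl(X)$ with $\Lambda$.

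\begin{proposition}\label{planes}
Planes on $X$ correspond bijectively to classes $\e\in\Lambda$ with $\e^2=-1$ and $A\cdot\e=1$. For each such class there are a tame del Pezzo threefold $X'$ of degree $d+1$, a smooth point $P\in X'$, and a small morphism from the blowup of $P$ onto $X$. The image of $S$ in $X'$ is the contraction of the line $\e$, and $\Cl(X')=\Lambda\cap\e^\perp$.
\end{proposition}

\begin{proof}
A plane meets a general member of $|A|$ in a line, so it gives such a class. Conversely, let $\e\in\Lambda$ be the class of a line $l\subset S$. The maps $H^0(S,jA)\to H^0(l,\OOO(j))$ are onto. By duality $H^1(S,\e+jA)=0$ for all $j$. Lemma~\ref{lift} gives $h^0(X,\e)=1$ and $h^0(X,A+\e)=d+3$. Let $\Pi$ be the effective divisor of class $\e$. It is prime, since $A^2\cdot\Pi=1$.

Put $M=A+\Pi$. The system $|M|$ is free on $S$, so its base locus is finite. Outside $S$ its base ideal is generated by two sections: the equation of $S+\Pi$, and one section that does not vanish on $\Pi$. So the normalized graph $W$ of the map given by $|M|$ is a small modification of $X$. On $W$ the class $M$ is Cartier and free, and $A+M$ is ample.

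The proper transform $\Pi_W\sim M-A$ is Cartier. The sections of $M$ restrict on it to a one-dimensional space, so $M|_{\Pi_W}$ is trivial and $A|_{\Pi_W}$ is ample. The equation of $S$ and two sections of $A$ generating $\OOO_l(1)$ have no common zero on $\Pi$. They give a finite morphism $\Pi_W\to\Pi\to\PP^2$ of degree $1$. Hence $\Pi$ is a plane, and $\Pi_W\simeq\PP^2$ has normal bundle $\OOO(-1)$.

A curve $\gamma\subset W$ with $M\cdot\gamma=0$ has $A\cdot\gamma>0$, hence $\Pi_W\cdot\gamma<0$. So the contraction $W\to X'$ defined by $M$ contracts exactly $\Pi_W$, and it is the blowup of a smooth point. The threefold $X'$ is terminal, and $-K_{X'}$ is twice the ample class induced by $M$. This class contains the contraction of $l$ in $S$, which contains the image of $C$. By Lemma~\ref{lift}, $X'$ is Cohen--Macaulay. So it is a tame del Pezzo threefold. The formula for $\Cl(X')$ is clear.
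\end{proof}

\begin{corollary}\label{nonempty}
If $d\ge8$, then $X\simeq\PP^3$. In all cases $\Delta'\ne\emptyset$.
\end{corollary}

\begin{proof}
Let $S$ be $\PP^2$ or a smooth quadric, and let $H$ be its hyperplane class. It is $\W(\Delta)$-invariant, so $H\in\Lambda$. By Lemma~\ref{lift}, the quotient of $\bigoplus H^0(X,mH)$ by the equation $s$ of $S$ is the homogeneous coordinate ring of $S$. For $S=\PP^2$ we get $X=\PP(1,1,1,3)$. For the quadric, $X$ is given by an equation $Q(x_0,\dots,x_3)=\lambda s$ in $\PP(1^4,2)$. Cones are excluded by \ref{conventions}, so only the second case with $\lambda\neq0$ is possible. Then $X=\PP^3$ and $\Delta'=A_1$.

The case $S=\FF_1$ has $\Lambda=\Pic(S)$. Whenever $\Lambda=\Pic(S)$, Proposition~\ref{planes} allows us to contract lines until $S$ is $\PP^2$ or a quadric, keeping $\Lambda=\Pic(S)$. We have just seen that this is impossible.
\end{proof}

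\begin{proposition}\label{fibrations}
Let $d\le7$, and suppose that in some standard basis $\Lambda$ is
\[
\langle A,\h\rangle,\qquad\langle A,\h-\e_1,\h-\e_2\rangle,\qquad\text{or}\qquad\langle A,\h-\e_1\rangle .
\]
Then $X$ has a small projective factorial modification $W$ which is, respectively, a $\PP^1$-bundle over $Z=\PP^2$, a $\PP^1$-bundle over $Z=\PP^1\times\PP^1$, or a quadric bundle over $Z=\PP^1$.
\end{proposition}

\begin{proof}
By Corollary~\ref{lift2} the morphism $S\to Z$ extends to a rational map $X\dashrightarrow Z$. It is regular near $S$, hence outside a finite set. Let $W$ be its normalized graph, with projection $f\colon W\to Z$. Then $A$ is $f$-ample. Once $W\to X$ is known to be small, $\Cl(W)=\ZZ A\oplus f^*\Pic(Z)$, and so $W$ is factorial.

Let $Z=\PP^1$. Then $W\to X$ is small. A component of a fibre has zero intersection with the curves in other fibres, so its class is a multiple of the fibre class. Hence all fibres are integral. The generic fibre is regular, so geometrically it is a quadric by Lemma~\ref{quadric}. By semicontinuity, on every fibre $A^2=2$ and $h^0(A)\ge4$. By Theorem~\ref{fujita}, $h^0(A)=4$ and $A$ is free. It maps the fibre finitely and birationally onto an integral quadric. Such a quadric is normal, so the map is an isomorphism. Thus $W\subset\PP(f_*\OOO(A))$ is a quadric bundle.

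Let $\dim Z=2$. The surface $S$ is a rational section, so $A$ has degree $1$ on the generic fibre $l$. Not all sections of $A$ vanish on $S$, so $h^0(l,A)\ge2$ and $l\simeq\PP^1$. Therefore $K_W\cdot l=-2=-2A\cdot l$. An exceptional divisor of $W\to X$ would map finitely onto $Z$, so it would meet $l$. Its discrepancy is positive, a contradiction. So $W\to X$ is small.

A divisor contracted by $f$ to a point would have class in $f^*\Pic(Z)$, and its restriction to $S$ would be orthogonal to $f^*\Pic(Z)$. This is impossible, so all fibres are curves. Let $z\in Z$ be a point, other than the image of $O$ if $d=1$. Two general sections of $A$ have no common zero on $f^{-1}(z)$. Over a neighbourhood of $z$ they define a finite birational morphism to the trivial $\PP^1$-bundle, which must be an isomorphism. Finally, $\EEE=f_*\OOO(A)$ is reflexive, hence locally free. The varieties $W$ and $\PP(\EEE)$ are isomorphic in codimension $1$, and their relatively ample classes correspond. So they are isomorphic.
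\end{proof}

\begin{lemma}\label{high}
If $d=5$ and $\rr=1$, then $X$ is smooth. If $d=6$ and $\Lambda$ is $\langle A,\h\rangle$ or $\langle A,\h-\e_1,\h-\e_2\rangle$, then $X$ is $V_6$ or $(\PP^1)^3$, respectively.
\end{lemma}

\begin{proof}
Recall that $X\subset\PP^{d+1}$ is not a cone. Let $d=5$. The projection from a singular point maps $X$ onto a non-degenerate threefold in $\PP^5$ of degree at most $3$. So it is birational onto a cubic scroll \cite{EH}. A hyperplane through a general plane of the scroll and a general point gives a reducible member of $|A|$. This is impossible when $\Cl(X)=\ZZ A$.

Let $d=6$. The classes $\h$, $A-\h$, respectively the three classes $\h-\e_i$, lie in $\Lambda$ and add up to $A$. They present $S$ as a linear section of the Segre variety $\PP^2\times\PP^2$, respectively $(\PP^1)^3$. By Corollary~\ref{lift2}, the products of their sections span a subspace of $H^0(X,A)$ which maps onto $H^0(S,A)$. If this subspace were proper, it would define a projection of $X$ from a point onto $S$, and $X$ would be a cone. So $X\subset\PP^7$ lies in the Segre variety. In the second case $X=(\PP^1)^3$. In the first case $X$ is a divisor of bidegree $(1,1)$. It contains no planes by Proposition~\ref{planes}, so its bilinear form is non-degenerate.
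\end{proof}

\begin{case}\label{proof-ii}
\emph{Proof of Theorem~\textup{\ref{main}(i), (ii)}.}
Part (i) is the combination of \ref{wild}, \ref{invariants}, \ref{irreducible} and \ref{nonempty}. For wild $X$ we take $\bar X=\hat X=X$. It has no planes, since a plane would belong to $|A|$, contrary to adjunction. Let $X$ be tame.

Irreducible parabolic subsystems are conjugate to connected subdiagrams of the Dynkin diagram. Each diagram gives one conjugacy class, except for $A_5\subset E_7$, $A_3\subset D_5$ and $A_1\subset A_1\times A_2$, which give two. So for $d=1,\dots,8$ there are $14$, $12$, $8$, $7$, $4$, $3$, $1$, $1$ classes, that is, $50$ in all. Consider the following lattices $\Lambda$ in degree $d_0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\Lambda&d_0&\Delta'&\bar X\\ \hline
\text{rank }1&1,2,3,4,5,8&E_8,E_7,E_6,D_5,A_4,A_1&V_{d_0}\text{ or }\PP^3\\
\langle A,\h\rangle&1,2,3,5,6&A_{8-d_0}&B_{d_0}\text{ or }V_6\\
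\langle A,\h-\e_1\rangle&1,2,4&D_{8-d_0}&Q_{d_0}\\
\langle A,\h-\e_1,\h-\e_2\rangle&2,4,6&A'_{7-d_0}&B'_{d_0}\text{ or }(\PP^1)^3
\end{array}
\]
The models in the last column are provided by \ref{nonempty}, \ref{fibrations} and \ref{high}. A lattice in the first three lines gives one in each degree $d\le d_0$, with the same $\Delta'$: blow up $d_0-d$ points of the surface and add the exceptional classes to $\Lambda$. This yields $47$ different classes. The three lattices in the last line contain no class of odd degree, which distinguishes them from the unprimed ones. So all $50$ classes are accounted for.

We construct \eqref{diagram} by induction on $d_0-d$. Apply Proposition~\ref{planes} to one of the added classes, and let $X'\leftarrow\hat X'\to\bar X$ be the diagram for $X'$. The small morphism $\hat X'\to X'$ is an isomorphism over the smooth point $P$. Let $\hat X$ be the blowup of $P$ in $\hat X'$. It is factorial and small over $X$. The point $P$ lies on no exceptional divisor of $\hat X'\to\bar X$, since the proper transform of such a divisor would have degree $0$ and would be contracted by $\xi$.

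Finally, $\Delta''$ and $\pp$ are found by listing the roots and the lines orthogonal to $\Delta'$. This computation in $\Pic(S)$ does not involve $\Bbbk$.\qed
\end{case}

\section{The number of nodes}

\begin{case}\label{proof-iii}
\emph{Proof of Theorem~\textup{\ref{main}(iii)}.}
Two general points of $X$ are joined by a chain of rational curves in the smooth locus, also after enlarging $\Bbbk$. In the tame case they lie on a smooth member of $|A|$. In the wild case we use preimages of lines if $d=2$, and the cuspidal fibres through $O$ if $d=1$. So $\tilde X$ is rationally chain connected. The decomposition of the diagonal \cite{BS} shows that $b_1(\tilde X)=0$ and that $H^2$ is spanned by divisors. Hence $b_2(\tilde X)=\rr+\s$.

Let $V$ be a nodal projective threefold which is a divisor in a smooth fourfold. Let $\beta(V)$ be the degree of $c_3$ of its virtual tangent bundle. Blowing up a double point increases $\beta$ by $4$. This is a computation with Chern classes \cite[\S10]{P1} which does not depend on the characteristic. For a smooth threefold, $\beta$ is the Euler number.

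This applies to $X$ by Theorem~\ref{models}. For $d=4$, note that a general quadric through $X$ is smooth along $X$. We obtain
\begin{equation}\label{euler}
2+2(\rr+\s)-2\hh=\beta(X)+4\s .
\end{equation}
For $d=1,2,3,4$ we have $\beta(X)=-38,-16,-6,0$, that is, $\beta(X)=4-2(\cc(\Delta)-\rk\Delta-1)$. Since $\rr-1=\rk\Delta-\rk\Delta'$, we get the formula for $\s$ and the upper bound in \eqref{range}.

The lower bound is equivalent to $\hh\le\cc(\Delta')-\rk\Delta'-1$. Over each node the morphism $\xi$ is an isomorphism or one of the two small resolutions. So $\bar X$ is nodal, and $\tilde X$ is obtained from the resolution of $\bar X$ by blowing up points and smooth rational curves. Thus $\hh(X)=\hh(\bar X)$. There are three cases.

If $\bar X=V_{d_0}$ with $d_0\le4$, then the formula for $\s$, applied to $\bar X$, gives $\hh=\cc(\Delta')-\rk\Delta'-1-\s(\bar X)$.

If $\bar X=Q_{d_0}\subset\PP(\EEE)$, then adjunction shows that $\bar X\in|2A+(2-\deg\EEE)F|$, where $F$ is a fibre, and that $d_0=\deg\EEE+2$. This gives $\beta(\bar X)=2d_0-4$. By \eqref{euler} for $\bar X$ we get $\hh=5-d_0-\s(\bar X)$. For $\Delta'=D_{8-d_0}$ we indeed have $\cc(\Delta')-\rk\Delta'-1=5-d_0$.

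If $\Delta'$ is of type $A$, then $\bar X$ can be taken to be $\PP^3$ or a $\PP^1$-bundle over a rational surface, so $\hh=0$. For $A_4$ this is achieved by stopping the contractions in degree $4$, where $\Lambda=\langle A,\h\rangle$ and Proposition~\ref{fibrations} applies.\qed
\end{case}

\section{Del Pezzo threefolds with maximal $\rr$ and their smoothings}

In this section $d\le4$ and $n=8-d$.

\begin{lemma}\label{maximal}
There is a del Pezzo threefold of degree $d$ and type $A_1$. Let $X_0$ be any such threefold, with $\Delta'=\{\pm\alpha\}$. Then $X_0$ is nodal with $\cc(\Delta)-2$ nodes. The nodes $P$ correspond bijectively to the pairs of roots $\{\beta_P,\alpha-\beta_P\}$ with $\beta_P\cdot\alpha=-1$. A class $x\in\Cl(X_0)$ is Cartier at $P$ if and only if $x\cdot\beta_P=0$.
\end{lemma}

\begin{proof}
Write a del Pezzo surface $S$ of degree $d$, having a smooth anticanonical curve, as the blowup of $n$ points on a smooth quadric in $\PP^3$. Let $W$ be the blowup of these points in $\PP^3$. Then $-K_W=2S$, and $S|_S$ is ample. By induction $H^1(W,mS)=0$ for $m\ge0$. So $|mS|$ is free for $m\ge2$, and it defines a birational contraction $\xi\colon W\to X_0$ whose exceptional locus misses $S$. It is small, because $\Pic(W)\to\Pic(S)$ is injective. By Lemma~\ref{lift}, $X_0$ is a del Pezzo threefold. It has $\rr=9-d$, so its type is $A_1$. By Theorem~\ref{main}(ii), every threefold of type $A_1$ arises in this way.

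Let $H,E_1,\dots,E_n$ be the usual basis of $\Pic(W)$, and let $\f_1,\f_2$ be the rulings of the quadric. We may take $\alpha=\f_1-\f_2$. No four of the points are coplanar, because $S$ has no effective divisor of degree $0$.

Each $E_i$ maps isomorphically onto a plane of $X_0$. So it meets any fibre of $\xi$ in at most one reduced point. A contracted curve $\gamma$ therefore has $m_i=E_i\cdot\gamma\in\{0,1\}$ and $\sum m_i=2H\cdot\gamma$. Hence $\gamma$ comes from a line through two of the points or from a twisted cubic through six. Conversely, all these curves are contracted. Two of them in the same fibre would use disjoint sets of points, so they would be skew lines. As fibres are connected, each non-trivial fibre is a single curve. Its normal bundle is $\OOO(-1)^{\oplus2}$, since a line and a twisted cubic have normal bundles $\OOO(1)^{\oplus2}$ and $\OOO(5)^{\oplus2}$ in $\PP^3$. So $X_0$ has $\binom n2+\binom n6=\cc(\Delta)-2$ nodes.

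A class is Cartier at $\xi(\gamma)$ exactly when its product with $\gamma$ is zero. This product equals the product on $S$ with the root
\[
\beta=\f_1-\e_i-\e_j\qquad\text{or}\qquad\beta=2\f_1+\f_2-\e_{i_1}-\dots-\e_{i_6}.
\]
These roots satisfy $\beta\cdot\alpha=-1$ and lie in different pairs. In an irreducible simply laced root system with Coxeter number $\cc$ there are exactly $2\cc-4$ roots with $\beta\cdot\alpha=-1$ \cite[VI, \S1.11]{Bou}. So all pairs occur.
\end{proof}

A plane is smooth, so it is not Cartier at a singular point lying on it. Thus the plane of class $\e$ contains $P$ if and only if $\e\cdot\beta_P\ne0$. Note also that $\Cl(X_0)$ is generated by planes, for instance by the $E_i$ and $H-E_1-E_2-E_3$.

\begin{case}\label{equations}
For $d=4$ and $d=3$ we fix explicit models, with coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ on $\PP^5$.

For $d=4$ take
\[
X_0=\{x_1y_1=x_2y_2=x_3y_3\}.
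\]
Its singular points are the six coordinate points, and they are nodes. Its eight planes are given by the vanishing of one coordinate from each pair.

For $d=3$ take the Segre cubic
\[
X_0=\{\Phi_0=0\}\subset\bigl\{\textstyle\sum x_i+\sum y_i=0\bigr\},\qquad\Phi_0=x_1x_2x_3+y_1y_2y_3 .
\]
At a singular point all the products $x_ix_j$ and $y_ix_i^0y_j=y_iy_j$ with $i\neq j$ are equal. This leaves ten points: the nine points $P_{ij}$, where $x_i=-y_j=1$ and the other coordinates vanish, and $P_0=(1,1,1,-1,-1,-1)$. The $P_{ij}$ are visibly nodes. Near $P_0$ put $x_3=1$, $x_i=1+u_i$ and $y_i=-1-v_i$ for $i=1,2$. The quadratic part is $(u_1-v_1-v_2)(u_2-v_1-v_2)-v_1v_2$, so $P_0$ is a node too. The fifteen planes are $\Pi_{ij}=\{x_i=y_j=0\}$ and $\Pi_\pi=\{x_i+y_{\pi(i)}=0\text{ for all }i\}$, where $\pi\in\Sym_3$.

All this holds in any characteristic. Both threefolds have type $A_1$ by \eqref{range}.
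\end{case}

\begin{lemma}\label{independent}
For any set $\Sigma$ of nodes of $X_0$, its equations can be deformed over $\Bbbk[[t]]$ so that the total space $\mathscr X$ is formally given by $u_1u_2+u_3u_4=t$ at the points of $\Sigma$, and by $u_1u_2+u_3u_4=0$ at the other nodes.
\end{lemma}

\begin{proof}
Over the formal neighbourhood of $X_0$ in the space of equations, the family near a node $P$ has the form $u_1u_2+u_3u_4=\tau_P$. This is also true in characteristic $2$, because the associated bilinear form is non-degenerate. Up to a scalar, $d\tau_P$ is the value at $P$ of the perturbation of the equation that is singular at $P$. It suffices to show that the $d\tau_P$ are independent. For this we need, for each $P$, a form of the degree of the equation which vanishes at all nodes except $P$.

For $d=4$ use $x_i^2$ and $y_i^2$. For $d=3$ use $x_1x_2x_3$ and $x_iy_j(x_i-x_k)$ with $k\ne i$.

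For $d\le2$ we use sums of planes. The reflections in the roots $\e_i-\e_j$ and $\f_1+\f_2-\e_1-\dots-\e_4$ fix $\alpha$ and $A$. They permute the classes of planes, and they act transitively on the pairs $\{\beta,\alpha-\beta\}$. So it is enough to treat the node $P$ given by the twisted cubic through the first six points.

For $d=2$ take the eight planes $H-E_i-E_j-E_k$, where $\{i,j,k\}$ is $\{1,2,l\}$, $3\le l\le6$, or its complement. Their sum is $4A$. None of them contains $P$. Every pair of indices lies in one of these triples, so together they contain all the other nodes.

For $d=1$ take the six planes $A+E_i-E_j$ with $ij=12,23,31,45,56,64$. Their sum is $6A$. A node lies on none of them exactly when $m_1=m_2=m_3$ and $m_4=m_5=m_6$. This holds only for $P$.
\end{proof}

\begin{proposition}\label{smoothing}
Let $\mathscr X$ be any deformation as in Lemma~\textup{\ref{independent}}. Its geometric generic fibre $X_\Sigma$ is a tame nodal del Pezzo threefold with $\cc(\Delta)-2-|\Sigma|$ nodes, and
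\[
\Cl(X_\Sigma)=\{x\in\Cl(X_0)\mid x\cdot\beta_P=0\text{ for all }P\in\Sigma\}.
\]
This identification is compatible with the action of any finite group $G$ on $\mathscr X$ over $\Bbbk[[t]]$. There is a tame nodal del Pezzo threefold over $\Bbbk$ with an action of $G$ which has the same type, number of nodes and $G$-module $\Cl$ as $X_\Sigma$.
\end{proposition}

\begin{proof}
The statement about nodes is clear, and $S$ and $C$ deform together with $X_0$.

Make a finite base change over which all divisor classes of $X_\Sigma$ are defined, and blow up the sections formed by the remaining nodes. The resulting scheme $\tilde{\mathscr X}$ is regular outside $\Sigma$. At the points of $\Sigma$ it has at worst isolated hypersurface singularities of dimension $4$. So it is locally factorial \cite[XI.3.14]{SGA2}. Its special fibre $\tilde X_0$ is integral, so $\Pic(\tilde{\mathscr X})$ is the Picard group of the generic fibre.

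We also have $\Pic(\tilde{\mathscr X})=\Pic(\tilde X_0)$, because $H^i(\tilde X_0,\OOO)=H^i(X_0,\OOO)=0$ for $i=1,2$. Modulo the exceptional divisors, $\Pic(\tilde X_0)$ is the group of classes on $X_0$ that are Cartier along $\Sigma$. Lemma~\ref{maximal} now gives the formula for $\Cl(X_\Sigma)$.

Spread out $X_\Sigma$ over a $\Bbbk$-variety, together with $S$, $C$, the action of $G$, and generators of the class group. A general closed fibre is tame and nodal with the same $\s$. The blowups of the nodes form a smooth projective family, so $b_2=\rr+\s$ is constant. Thus $\Cl(X_\Sigma)$ embeds in the class group of that fibre as a sublattice of the same rank. Both lattices are primitive in $\Pic(S)$, so they coincide.
\end{proof}

In particular, the planes of $X_\Sigma$ correspond to the planes of $X_0$ that miss $\Sigma$.

\begin{corollary}\label{existence}
Every cell of Table~\textup{\ref{table}} is realized over $\Bbbk$ by a tame nodal threefold with any prescribed $\s$ satisfying \eqref{range}.
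\end{corollary}

\begin{proof}
Conjugate the given subsystem $\Delta'$ so that it contains $\alpha$. It then contains $\cc(\Delta')-2$ of the pairs $\{\beta_P,\alpha-\beta_P\}$. The span of these roots and $\alpha$ is stable under all reflections of $\Delta'$. By irreducibility it is the span of $\Delta'$. So for any $k$ with $\rk\Delta'-1\le k\le\cc(\Delta')-2$ we can choose a set $\Sigma$ of $k$ such nodes whose roots, together with $\alpha$, still span. Then $\Cl(X_\Sigma)=\Delta'^\perp$ and $\s=\cc(\Delta)-2-k$. Since $\Delta'$ is parabolic, $X_\Sigma$ has the required type.
\end{proof}

\section{$G$-del Pezzo threefolds}

\begin{case}
\emph{Proof of Theorem~\textup{\ref{main}(iv)}.}
We may assume that $X$ is tame and $d\le7$. Then $A$ is primitive, so $\Cl(X)^G=\ZZ A$. As in \cite[\S9]{P1}, the sum of all planes is invariant, and therefore $d$ divides $\pp$. This excludes the five cells in brackets. It also excludes the types
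\[
(d,\Delta')=(5,A_2),\ (5,A_1),\ (6,A_1),\ (7,A_1),
\]
for which $\pp=1,4,2,1$. For the type $(5,A_3)$ we have $\Lambda=\langle A,\h\rangle$, and $A-\h$ is its only class with square $0$ and degree $2$. This class would be invariant, so the type is excluded too.

The remaining types with $d\ge5$ are $(5,A_4)$, $(6,A_2)$, $(6,A_1')$ and $(8,A_1)$. They are described in \ref{high} and \ref{nonempty}.\qed
\end{case}

\begin{case}
\emph{Proof of Theorem~\textup{\ref{main}(v)}.}
By Corollary~\ref{existence}, only the group actions remain to be found.

If $\rr=1$, take $G$ trivial. This covers $\PP^3$ and the smooth linear sections of $\operatorname{Gr}(2,5)$. For $V_6$ and $(\PP^1)^3$, permute the factors. If $d\le2$, a tame threefold has the Geiser involution of its separable double cover, or the Bertini involution given by inversion on the elliptic fibres. This involution acts on $\Cl(X)/\ZZ A$ by $-1$.

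For $d=4$ and $d=3$ we write down equivariant families and apply Proposition~\ref{smoothing}.

\smallskip
\emph{Degree $4$.} Let $G$ be generated by the involutions $x_2\leftrightarrow y_2$ and $x_3\leftrightarrow y_3$. It has two orbits on the planes of $X_0$. Their sums are the hyperplane sections $x_1=0$ and $y_1=0$. So $\rk\Cl(X_0)^G=1$, which settles the type $A_1$. The same then holds for the generic fibre of the $G$-invariant family
\[
x_2y_2-x_3y_3+t(x_1^2+ay_1^2)=x_1y_1-x_3y_3+tb(x_2^2+y_2^2)=0,\qquad a,b\in\{0,1\}.
\]
Here $\Sigma$ consists of the coordinate points whose squares occur in the equations. The other coordinate points stay singular.

For $(a,b)=(0,0),(1,0),(0,1),(1,1)$ we get $(\s,\pp)=(5,4),(4,0),(3,0),(2,0)$. By Table~\ref{table}, the first three have types $A_2$, $A_3'$, $D_4$. In the last case the difference of the two equations involves only four variables. So $X_\Sigma$ contains a quadric surface, $\rr>1$, and the type is $D_4$.

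\smallskip
\emph{Degree $3$.} Use the families $\Phi_0+t\Phi=0$ listed below. Substitution shows that $\Phi$ takes the values $\pm1$ at the points of $\Sigma$ and is singular at the other nodes. The type is read off from $\s$ and $\pp$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
\Phi&\Sigma&\s&\pp&\Delta'\\ \hline
0&\emptyset&10&15&A_1\\
x_1x_2x_3&P_0&9&9&A_2\\
y_1\sum_{i<j}(x_i+y_1)(x_j+y_1)&P_{11},P_{21},P_{31}&7&3&D_4\\
y_1^3&P_{11},P_{21},P_{31},P_0&6&3&D_4\\
\sum_{i,j\in\{1,2\}}x_i(x_{3-i}+y_j)(x_3+y_j)&P_{11},P_{12},P_{21},P_{22}&6&0&A_5
\end{array}
\]

In the first two lines let $G=\Sym_3\times\Sym_3$ permute the $x_i$ and the $y_j$. The orbit sums of planes of $X_0$ are $\sum\Pi_{ij}\sim3A$ and $\sum\Pi_\pi\sim2A$. The second relation follows by adding the nine hyperplane sections $x_i+y_j=0$. So the invariants have rank $1$.

In the next two lines let $G=\Sym_3$ permute the $x_i$. It acts transitively on the three planes $\Pi_{i1}$. Their Gram matrix has $-1$ on the diagonal and $1$ elsewhere. It is non-degenerate, so these planes form a basis of $\Cl(X_\Sigma)\otimes\QQ$. Again the invariants have rank $1$.

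In the last line $\rr=2$. Let $G$ be generated by $x_1\leftrightarrow x_2$. This involution fixes $P_{33}$ and exchanges $\Pi_{11}$ and $\Pi_{21}$, which are opposite generators of the local class group at that point. If it acted trivially on $\Cl(X_\Sigma)$, then all these classes would be Cartier at $P_{33}$. Smoothing $\Sigma\cup\{P_{33}\}$ would give a cubic of type $A_5$ with five nodes, contrary to \eqref{range}. So the invariants have rank $1$.\qed
\end{case}

\section{Concluding remarks and open questions}

The argument of \S\ref{sec-roots} also gives a characteristic-free form of the lattice theorem of \cite{KP} in higher dimension.

\begin{theorem}
Let $X$ be a normal projective Gorenstein variety of dimension $n\ge3$ with $-K_X=(n-1)A$, where $A$ is ample and Cartier. Suppose that $n-2$ members of $|A|$ meet in a smooth surface $S$, and that one more member cuts out a smooth curve $C$ on $S$. Then restriction identifies $\Cl(X)$ with the orthogonal complement in $\Pic(S)$ of a parabolic subsystem of $\Delta$ which is irreducible or empty.
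\end{theorem}

By Bertini's theorem, $S$ and $C$ exist if $A$ is very ample and $X$ is terminal.

\begin{proof}
The blowup of $C$ is fibred over $\PP^{n-2}$ in integral surfaces, as in \ref{pencil}. The proof of Lemma~\ref{invariants} gives $\Cl(X)=\Pic(S)^\Gamma$, where $\Gamma$ is the monodromy group of this fibration. By Bertini's irreducibility theorem, a general line in $\PP^{n-2}$ has the same monodromy group. This line corresponds to a Gorenstein threefold section of $X$ which contains a smooth ample Cartier divisor, and so is normal. Apply Lemma~\ref{invariants} and Theorem~\ref{irreducible} to that threefold.
\end{proof}

\begin{case}
We have not shown that the nodal threefolds of a given type with a given $\s$ form an irreducible family. How many components are there for $d=1$? Does each of them contain a threefold with $28$ nodes in its closure?
\end{case}

\begin{case}
Our conditions on singularities are imposed over the algebraic closure. Over an imperfect field a terminal threefold need not stay terminal after base change, and Theorem~\ref{main} does not cover that situation. It would be useful to classify such threefolds of index $2$, since they can appear as generic fibres of Mori fibre spaces.
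\end{case}

\begin{thebibliography}{ACPS}

\bibitem[ACPS]{ACPS} H. Abban, I. Cheltsov, J. Park, C. Shramov, \emph{Double Veronese cones with 28 nodes}, arXiv:1910.10533.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch. IV--VI, Hermann, 1968.

\bibitem[Cat]{Cat} F. Catanese et al., \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem[Dao]{Dao} H. Dao, \emph{Picard groups of punctured spectra of dimension three local hypersurfaces are torsion-free}, Compos. Math. \textbf{148} (2012).

\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46} (1987).

\bibitem[Ej]{Ej} S. Ejiri, \emph{Positivity of anticanonical divisors and $F$-purity of fibers}, Algebra Number Theory \textbf{13} (2019).

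\bibitem[FW]{FW} H. Finkelnberg, J. Werner, \emph{Small resolutions of nodal cubic threefolds}, Indag. Math. \textbf{51} (1989).

\bibitem[FMW]{FMW} R. Friedman, J. Morgan, E. Witten, \emph{Vector bundles and F theory}, Comm. Math. Phys. \textbf{187} (1997).

\bibitem[Fu1]{Fu1} T. Fujita, \emph{On polarized varieties of small $\Delta$-genera}, T\^ohoku Math. J. \textbf{34} (1982).

\bibitem[Fu2]{Fu2} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem[HW]{HW} F. Hidaka, K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981).

\bibitem[JLR]{JLR} E. Jovanovic, B. Lehmann, E. Riedl, \emph{Optimal bounds in bend-and-break}, arXiv preprint, 2025.

\bibitem[Kan]{Kan} V. Kanev, \emph{Intermediate Jacobians and Chow groups of threefolds with a pencil of del Pezzo surfaces}, Ann. Mat. Pura Appl. \textbf{154} (1989).

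\bibitem[Kaw]{Kaw} T. Kawakami, \emph{On Kawamata--Viehweg type vanishing for three dimensional Mori fiber spaces in positive characteristic}, arXiv:2004.07125.

\bibitem[Ko1]{Ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ko2]{Ko13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992).

\bibitem[KP]{KP} A. Kuznetsov, Yu. Prokhorov, \emph{On higher-dimensional del Pezzo varieties}, Izv. Math. \textbf{87} (2023); arXiv:2206.01549.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976).

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem[Me]{Me} G. Megyesi, \emph{Fano threefolds in positive characteristic}, J. Algebraic Geom. \textbf{7} (1998).

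\bibitem[P1]{P1} Yu. Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. \textbf{13} (2013); arXiv:1012.4959.

\bibitem[P2]{P2} Yu. Prokhorov, \emph{Double Veronese cones with singularities}, arXiv:2605.11932.

\bibitem[Re]{Re} M. Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Fano threefolds in positive characteristic}, Compos. Math. \textbf{105} (1997).

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Ta]{Ta} H. Tanaka, \emph{Fano threefolds in positive characteristic I}, arXiv:2308.08121.

\end{thebibliography}
\end{document}
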